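\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\overline{\operatorname{div}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cL}{\mathcal L}

\title{On the stability of generalized Ricci solitons on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the spectrum of the stability operator of the generalized Ricci solitons obtained by deforming a bi-invariant structure along a maximal torus. We use it to decide the dynamical stability of Streets' solitons on the three-sphere, on lens spaces and on primary Hopf surfaces, and to find dynamically stable solitons on every compact simply connected Lie group of rank at least two.
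\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a compact manifold with a closed 3-form $H_0$. A family of Riemannian metrics $g$ and 2-forms $b$ on $M$ solves the \emph{generalized Ricci flow} (gRF) if
\begin{equation}\label{grf}
\partial_tg=-2\,\Rc+\tfrac12H^2,\qquad \partial_tb=-d^*H,
\end{equation}
where $H=H_0+db$ and $H^2_{ij}=H_{ikl}H_{jkl}$. This is the one-loop renormalization group flow of the two-dimensional sigma model. Its geometric theory is developed in \cite{GFS}.

The lowest eigenvalue $\lambda(g,b)$ of $-4\Delta+R-\frac1{12}|H|^2$ is non-decreasing along \eqref{grf} \cite{OSW}. Its critical points are the (steady gradient) \emph{solitons}, namely the solutions of
\begin{equation}\label{soliton}
\Rc-\tfrac14H^2+\mathrm{Hess}f=0,\qquad d^*H+\nabla f\lrcorner H=0 .
\end{equation}
A soliton is \emph{dynamically stable} if the following holds for each neighbourhood $\mathcal U$ of $(g,H)$. The flow starting sufficiently close to $(g,b)$ exists for all times and, modulo diffeomorphisms, stays in $\mathcal U$ and converges to a soliton with the same value of $\lambda$. The \emph{Morse index} is the largest dimension of a space on which the second variation of $\lambda$ is positive definite.

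\smallskip
In contrast with the Ricci flow, compact steady solitons can have non-constant potential $f$. Streets \cite{St} constructed such solitons on Hopf surfaces and on $S^3$. Streets and Ustinovskiy \cite{SU} proved that those on Hopf surfaces attract the generalized K\"ahler--Ricci flow with invariant initial data. Lee \cite{Lee1,Lee2,Lee3} developed the stability theory of the gRF at an arbitrary compact soliton, extending results of \v Se\v sum \cite{Ses} and Haslhofer--M\"uller \cite{HM} for Ricci-flat metrics. He expressed the second variation of $\lambda$ through a Lichnerowicz-type operator $\cL$, and deduced that Bismut-flat structures are linearly stable. Dynamical results for homogeneous flows can be found in \cite{FLS}. To our knowledge, stability under arbitrary perturbations has not been decided for any compact soliton with non-constant potential, not even for Streets' family on $S^3$.

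\smallskip
We solve this problem for Streets' solitons by diagonalizing $\cL$ on a larger class. Let $G=K\times\R^k$, with $K$ compact and simply connected, and let $g_0$ be a bi-invariant metric on $G$ with Cartan 3-form $H_0$. Choose a maximal abelian subalgebra $\ft\subset\fg$, and let $\mathcal T$ be the group of left and right translations by elements of $\exp\ft$. We consider $M=\Gamma\backslash G$, where $\Gamma\subset\mathcal T$ is a discrete subgroup acting freely and cocompactly.

Endow $\fa=\ft\oplus\ft$ with the split form $g_0\oplus(-g_0)$. Every maximal positive definite subspace $\fa_+\subset\fa$, with orthogonal complement $\fa_-$, determines a soliton on $M$ (Proposition \ref{propsol}). The choice $\fa_+=\ft\oplus0$ gives $(g_0,H_0)$. These backgrounds are known in physics as current--current deformations of WZW models \cite{HS,GK,FR}.

A \emph{charge} is a character of $\mathcal T$ that is trivial on $\Gamma$. We write its differential as $\ii N$, with $N=(\mu,\nu)\in\fa^*$. We denote by $|N|_\pm$ the norm of $N|_{\fa_\pm}$, and by $\mu_K,\nu_K$ the restrictions of $\mu,\nu$ to $\ft\cap\mathfrak k$. Let $U_\Lambda$ be the irreducible representation of $K$ with highest weight $\Lambda$, and let $\delta$ be the half-sum of the positive roots. We define $\mult(\Lambda,N)$ as the multiplicity of $\mu_K$ in $U_\Lambda\otimes\fg_\C$ times that of $\nu_K$ in $U_\Lambda^*\otimes\fg_\C$, and we say that $(\Lambda,N)$ \emph{occurs} if this number is positive.

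\begin{theorem}\label{main1}
At the soliton on $M$ determined by $\fa_+$, the eigenvalues of $\cL$ are
\begin{equation}\label{E}
E(\Lambda,N)=|\Lambda|^2+2(\Lambda,\delta)-|\mu_K|^2+|N|_+^2,
\end{equation}
each pair $(\Lambda,N)$ being counted $\mult(\Lambda,N)$ times. The Morse index is the number of negative eigenvalues. Moreover:
\begin{enumerate}[\rm(i)]
\item if $E>0$ for all occurring pairs other than $(0,0)$, then the soliton is dynamically stable, and the convergence is exponential;
\item if some occurring pair has $E<0$, or has $E=0$ and $|N|_+|N|_-\neq0$, then the soliton is not a local maximum of $\lambda$ and is not dynamically stable.
\end{enumerate}
\end{theorem}

Formula \eqref{E} is the geometric counterpart of a known rule in conformal field theory, by which these deformations change conformal weights through a boost of the charge lattice \cite{FR}. Our proof does not use that rule.

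\smallskip
On $S^3\subset\C^2$, write $(z_1,z_2)=(e^{\ii\theta_1}\cos\rho,e^{\ii\theta_2}\sin\rho)$. For $\kappa>0$, let $u=\kappa^{-1}\cos^2\rho+\kappa\sin^2\rho$. Streets' solitons (see Remark \ref{remStreets}) are
\begin{equation}\label{streets}
g_\kappa=d\rho^2+\frac{\kappa\cos^2\rho\,d\theta_1^2+\kappa^{-1}\sin^2\rho\,d\theta_2^2}{u},\qquad H_\kappa=\frac2u\,dV_{g_\kappa},
\end{equation}
with $e^{-f}$ proportional to $u$. They descend to the lens spaces $L(p,q)$, defined by $(z_1,z_2)\sim(e^{2\pi\ii/p}z_1,e^{2\pi\ii q/p}z_2)$.

Next, let $1<|\alpha|<|\beta|$ and $\kappa^2=\log|\beta|/\log|\alpha|$. Through the map $(z,\tau)\mapsto(e^{\tau/\kappa}z_1,e^{\kappa\tau}z_2)$, the product soliton on $S^3\times\R$ descends to the Hopf surface
\[
M_{\alpha,\beta}=(\C^2\setminus\{0\})\big/\,(w_1,w_2)\sim(\alpha w_1,\beta w_2).
\]

\begin{theorem}\label{main2}
Let $\kappa\neq1$ and $\kappa_*=\max\{\kappa,\kappa^{-1}\}$.
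\begin{enumerate}[\rm(i)]
\item On $L(p,q)$, $p\geq1$, the soliton \eqref{streets} has Morse index
\[
2\,\#\{n\in p\Z\mid 2\leq n<2\kappa_*^2\},
\]
and it is dynamically stable if and only if $2\kappa_*^2<p$. In particular, on $S^3$ it is always unstable, and its index tends to infinity with $\kappa_*$.
\item The soliton on $M_{\alpha,\beta}$ is dynamically stable if and only if
\[
|\mathrm{Log}(\alpha^n)|^2>2n\log|\alpha|\,\log|\beta|\qquad\text{for all integers }n\geq2,
\]
where $\mathrm{Log}$ is the principal logarithm.
\end{enumerate}
\end{theorem}

Among simply connected groups, the absence of stable deformations is special to $\mathrm{SU}(2)$.

\begin{theorem}\label{main3}
Let $K$ be a compact simply connected Lie group of rank at least two. For every bi-invariant metric $g_0$, there is a curve of solitons $(g_t,H_t)$ on $K$ starting at $(g_0,H_0)$, with non-constant potential for $t>0$, whose members are unstable for small $t>0$ and dynamically stable for all large $t$.
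\end{theorem}

We compute the spectrum in Section \ref{SecL} and complete the proof of Theorem \ref{main1} in Section \ref{SecProof}. Theorems \ref{main2} and \ref{main3} are proved in Section \ref{SecAppl}.

\medskip
\noindent{\bf Notation.}
We identify vectors and covectors by means of $g$. The Bismut connections are $\nabla^\pm_ZW=\nabla_ZW\pm\frac12H(Z,W,\cdot)$. We set $R^+_{ijkl}=g(R^+(e_i,e_j)e_k,e_l)$ and $\Rc^+_{jk}=R^+_{ijki}$. Adjoints and the product $(\cdot,\cdot)_f$ refer to the measure $e^{-f}dV_g$, normalized to have mass one. A variation $(\dot g,\dot b)$ is identified with the 2-tensor $\gamma=\dot g-\dot b$.

\section{The operator $\cL$}\label{SecL}
We first recall the variational formulae for $\lambda$. The two equations in \eqref{soliton} express the vanishing of the symmetric and skew-symmetric parts of
\[
\mathcal R\coloneqq\Rc^++\nabla^+df .
\]
If $e^{-f/2}$ is the normalized ground state, then $d\lambda(\gamma)=-(\mathcal R,\gamma)_f$; see \cite{OSW} and \cite[Prop.~2.1]{RV}. The potential of a compact soliton is this function $f$, up to a constant \cite[Prop.~4.33]{GFS}.

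Let $\overline\nabla$ be the connection on 2-tensors that acts as $\nabla^-$ on the first argument and as $\nabla^+$ on the second. Define
\[
\cL\gamma=\overline\nabla{}^*\overline\nabla\gamma-2\mathring R^+\gamma,\qquad(\mathring R^+\gamma)_{jk}=R^+_{ijkl}\gamma_{il}.
\]
Let $\dv\gamma$ be the pair formed by the two weighted divergences of $\gamma$, so that
\[
\dv{}^*(\xi,\eta)=-\nabla^+\xi-(\nabla^-\eta)^{\mathsf T}.
\]
By \cite[Thm.~1.1 and Sect.~3.1]{Lee2}, the second variation of $\lambda$ at a compact soliton is $(\mathcal N\gamma,\gamma)_f$, where $\mathcal N$ is the self-adjoint operator
\begin{equation}\label{second}
2\mathcal N\gamma=-\cL\gamma+\dv{}^*\dv\gamma+\nabla^+d\phi_\gamma,\qquad\phi_\gamma=\operatorname{tr}\gamma-2\dot f .
\end{equation}
Here $\dot f$ is the variation of the function $f$ determined by the ground state, and $\phi_\gamma=0$ whenever $\dv\gamma=0$. It follows that the linearization of $\mathcal R$ is $-\mathcal N$.

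Separating symmetric and skew-symmetric parts gives
\begin{equation}\label{gauge}
-\dv{}^*(\xi,\eta)=L_Xg-\big(X\lrcorner H+\tfrac12d(\eta-\xi)\big),\qquad X=\tfrac12(\xi+\eta).
\end{equation}
Such a variation changes $(g,H)$ by a Lie derivative. Hence $\mathcal N\circ\dv{}^*=0$ at a soliton.

\smallskip
We now construct the solitons, using the description of $TG\oplus T^*G$ by a double that is familiar from Poisson--Lie duality (cf.~\cite{SV}). This bundle carries the pairing and bracket
\begin{align*}
\langle Z+\xi,W+\eta\rangle&=\tfrac12(\xi(W)+\eta(Z)),\\
[Z+\xi,W+\eta]&=[Z,W]+L_Z\eta-d\xi(W,\cdot)+H_0(Z,W,\cdot).
\end{align*}
Pairs $(g,b)$ correspond to orthogonal splittings $V_+\oplus V_-$ into a positive and a negative definite subbundle, where $V_\pm$ consists of the elements $Z^\pm=Z+Z\lrcorner b\pm g(Z,\cdot)$. The Bismut connections of $(g,H_0+db)$ are given by \cite[Ch.~3]{GFS}
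\begin{equation}\label{bismut}
g(\nabla^\pm_ZW,W')=\pm\langle[Z^\mp,W^\pm],W'^\pm\rangle .
\end{equation}

For $x,y\in\fg$, let $x^L$ and $y^R$ generate the flows $a\mapsto a\exp(tx)$ and $a\mapsto\exp(-ty)a$ on $G$. Our sign convention is $H_0(x^L,y^L,z^L)=-g_0([x,y],z)$. Endow the Lie algebra $\fd=\fg\oplus\fg$ with the form $\langle\cdot,\cdot\rangle=g_0\oplus(-g_0)$. For $v=(x,y)\in\fd$, put
\[
X_v=x^L+y^R,\qquad\xi_v=g_0(x^L-y^R,\cdot),\qquad\iota(v)=X_v+\xi_v.
\]
The Maurer--Cartan equations give $d\xi_v=X_v\lrcorner H_0$, so $[\iota(v),\cdot]$ is the Lie derivative along $X_v$. Thus $\iota$ preserves brackets. It also preserves the pairings, and so it trivializes $TG\oplus T^*G$.

Let $\fm=\ft^\perp\subset\fg$. Given $\fa_+$, set
\[
\fd_+=\fa_+\oplus(\fm\oplus0),\qquad\fd_-=\fa_-\oplus(0\oplus\fm),\qquad V_\pm=\iota(\fd_\pm).
\]
This defines a pair $(g,b)$. We define $f$ by requiring that $e^{-f}dV_g$ be a constant multiple of $dV_{g_0}$. Since $\mathrm{ad}\,\fa$ preserves $\fd_\pm$, these data are $\mathcal T$-invariant and descend to $M$.

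The map $v\mapsto X_v$ sends orthonormal bases of $\fd_+$ and of $\fd_-$ to $g$-orthonormal frames on $G$, and every $X_v$ preserves the measure $e^{-f}dV_g$. Choose orthonormal bases $\{x_i\}$ of $\fa_+$ and $\{y_j\}$ of $\fa_-$, and write $X_i=X_{x_i}$ and $Y_j=X_{y_j}$.

\begin{lemma}\label{conn}
For $v\in\fd_+$ and $\bar v\in\fd_-$,
\[
\nabla^+_ZX_v=\sum_jg(Z,Y_j)X_{[y_j,v]},\qquad\nabla^-_ZX_{\bar v}=\sum_ig(Z,X_i)X_{[x_i,\bar v]}.
\]
Moreover, for every vector field $Z$,
\begin{equation}\label{dY}
Z\lrcorner dY_j=\nabla^+_ZY_j=\nabla^-_{Y_j}Z-[Y_j,Z].
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{bismut}, $\nabla^+_{X_{\bar v}}X_v$ corresponds to the $\fd_+$-component of $[\bar v,v]$. This bracket lies in $\fd_+$ if $\bar v\in\fa_-$, and in $0\oplus\fm\subset\fd_-$ if $\bar v\in0\oplus\fm$. The first formula follows, and the second is proved in the same way. In particular, $\nabla^-Y_j=0$. Since $\nabla^-$ has torsion $-H$, all three terms in \eqref{dY} are equal to $H(Z,Y_j,\cdot)$.
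\end{proof}

Let $A_j$ be the skew-symmetric endomorphism of $TG$ defined by $A_jX_v=X_{[y_j,v]}$, $v\in\fd_+$. The $A_j$ commute. By Lemma \ref{conn}, they are therefore $\nabla^+$-parallel, and
\begin{equation}\label{curv}
R^+=\sum_jdY_j\otimes A_j .
\end{equation}

\begin{prop}\label{propsol}
The triple $(g,H,f)$ is a soliton. The value of $\lambda$ does not depend on $\fa_+$.
\end{prop}
\begin{proof}
For $v\in\fd_+$, we have $X_vf=\operatorname{div}X_v=\operatorname{tr}\nabla^+X_v=\sum_jg(A_jX_v,Y_j)$. Thus $\nabla f=-\sum_jA_jY_j$. By \eqref{curv} and \eqref{dY},
\[
\Rc^+(Z,W)=\sum_jdY_j(A_jW,Z)=\sum_jg(A_j\nabla^+_ZY_j,W)=-g(\nabla^+_Z\nabla f,W),
\]
that is, $\mathcal R=0$. The subspaces $\fa_+$ form a connected manifold, which parametrizes a smooth family of critical points of $\lambda$. The last assertion follows.
\end{proof}

We now decompose the complex 2-tensors on $M$. We regard them as $\Gamma$-invariant tensors on $G$, written in the frame $X_{\bar v}\otimes X_v$ with $\bar v\in\fd_-$ and $v\in\fd_+$.

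The compact torus $\mathcal T/\Gamma$ splits them according to their charge $N=(\mu,\nu)$. The components of a tensor of charge $N$ have the form $e^{\ii\omega}\psi$, where $\omega=\mu|_{\R^k}$ and $\psi$ is a function on $K$. Let $W(\Lambda,N)$ be the space of those tensors for which every $\psi$ lies in the Peter--Weyl summand $U_\Lambda^*\otimes U_\Lambda$.

The fields $x^L$ act on $U_\Lambda$ and the fields $y^R$ act on $U_\Lambda^*$. As an $\fa$-module, $\fd_+$ is isomorphic to $\fg$ with the adjoint action of the first copy of $\ft$, and $\fd_-$ to $\fg$ with that of the second. Hence $\dim W(\Lambda,N)=\mult(\Lambda,N)$. These spaces are mutually orthogonal and their sum is dense in $C^\infty$. We define spaces $W^\pm(\Lambda,N)$ of 1-forms in the same way, using the frames coming from $\fd_\pm$.

\begin{prop}\label{spec}
The operator $\cL$ acts on $W(\Lambda,N)$ as multiplication by $E(\Lambda,N)$. So does $(\nabla^\pm)^*\nabla^\pm$ on $W^\pm(\Lambda,N)$.
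\end{prop}
\begin{proof}
For $\zeta=(\zeta',\zeta'')$ and $\sigma=(\sigma',\sigma'')$ in $\fa^*$, put $(\zeta,\sigma)_+=\sum_i\zeta(x_i)\sigma(x_i)$ and $(\zeta,\sigma)_-=\sum_j\zeta(y_j)\sigma(y_j)$. Then
\begin{equation}\label{split}
(\zeta,\sigma)_+-(\zeta,\sigma)_-=(\zeta',\sigma')-(\zeta'',\sigma'').
\end{equation}

The space $W(\Lambda,N)$ is spanned by tensors $\gamma=\varphi\,X_{\bar v}\otimes X_v$ of the following kind. The function $\varphi$ and the vectors $v\in\fd_+\otimes\C$ and $\bar v\in\fd_-\otimes\C$ have $\fa$-weights $\zeta$, $\sigma_+=(\sigma',0)$ and $\sigma_-=(0,\sigma'')$, with $\zeta+\sigma_++\sigma_-=N$. Furthermore, $-\Delta_{g_0}\varphi=c\,\varphi$, with $c=|\Lambda|^2+2(\Lambda,\delta)+|\omega|^2$.

The weighted Laplacian $\Delta_f$ is the sum of the operators $X_w^2$ over an orthonormal basis of $\fd_+$, because these fields preserve the weighted measure. The Laplacian $\Delta_{g_0}$ is the corresponding sum for $\fg\oplus0$. The terms from $\fm\oplus0$ agree, and so
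\[
-\Delta_f\varphi=\big(c-|\zeta'|^2+|\zeta|_+^2\big)\varphi .
\]
By Lemma \ref{conn}, $\overline\nabla(X_{\bar v}\otimes X_v)=\ii\,\Theta\otimes X_{\bar v}\otimes X_v$, where
\[
\Theta=\sum_i\sigma_-(x_i)X_i+\sum_j\sigma_+(y_j)Y_j .
\]
This vector field preserves the weighted measure. Setting
\[
\chi=\sum_{i,j}\sigma_-(x_i)\sigma_+(y_j)\,g(X_i,Y_j),
\]
we obtain
\begin{align*}
\overline\nabla{}^*\overline\nabla\gamma&=\big(-\Delta_f\varphi-2\ii\,\Theta\varphi+|\Theta|^2\varphi\big)X_{\bar v}\otimes X_v\\
&=\big(c-|\zeta'|^2+|\zeta|_+^2+2(\zeta,\sigma_-)_++2(\zeta,\sigma_+)_-+|\sigma_-|_+^2+|\sigma_+|_-^2+2\chi\big)\gamma .
\end{align*}

Next, \eqref{dY} and Lemma \ref{conn} give
\[
X_{\bar v}\lrcorner dY_j=\ii\Big(\sum_i\sigma_-(x_i)g(X_i,Y_j)-\sigma_-(y_j)\Big)X_{\bar v}.
\]
Hence, by \eqref{curv},
\[
\mathring R^+\gamma=-\varphi\sum_j(X_{\bar v}\lrcorner dY_j)\otimes A_jX_v=\big(\chi-(\sigma_-,\sigma_+)_-\big)\gamma .
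\]
The only non-constant term, $\chi$, thus cancels in $\cL\gamma$. By \eqref{split},
\[
(\zeta,\sigma_+)_-=(\zeta,\sigma_+)_+-(\zeta',\sigma'),\quad|\sigma_+|_-^2=|\sigma_+|_+^2-|\sigma'|^2,\quad(\sigma_-,\sigma_+)_-=(\sigma_-,\sigma_+)_+ .
\]
Therefore
\[
\cL\gamma=\big(c-|\zeta'+\sigma'|^2+|N|_+^2\big)\gamma .
\]
As $\zeta'+\sigma'=\mu$ and $|\mu|^2=|\mu_K|^2+|\omega|^2$, the factor is $E(\Lambda,N)$.

For 1-forms, the computation of $\overline\nabla{}^*\overline\nabla$ applies with $\sigma_-=0$ or $\sigma_+=0$. In both cases $\chi$ and $(\sigma_-,\sigma_+)_-$ vanish, and the result is the same.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{SecProof}
Two lemmas are needed to pass from the spectrum to the flow. The first shows that the non-positive eigenspaces of $\cL$ are orthogonal to the gauge directions. The second provides a gauge in which the linearized flow is generated by $-\cL$ and all the nearby solitons of the family are fixed points.

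\begin{lemma}\label{divfree}
The space $W(\Lambda,N)$ is the direct sum of its intersections with the kernel of $\dv$ and with the image of $\dv{}^*$. If $E(\Lambda,N)\leq0$, then $\dv$ vanishes on $W(\Lambda,N)$.
\end{lemma}
\begin{proof}
The two divergences of $\varphi X_{\bar v}\otimes X_v$ are
\[
(X_{\bar v}\varphi)X_v+\varphi\nabla^+_{X_{\bar v}}X_v,\qquad(X_v\varphi)X_{\bar v}+\varphi\nabla^-_{X_v}X_{\bar v}.
\]
By \eqref{bismut}, the covariant derivatives appearing here have constant components in the frames of $\fd_+$ and $\fd_-$, respectively. Invariant vector fields preserve each Peter--Weyl summand, and $\dv$ commutes with $\mathcal T$. Thus $\dv$ maps $W(\Lambda,N)$ into $W^+(\Lambda,N)\oplus W^-(\Lambda,N)$. By orthogonality, $\dv{}^*$ maps the latter space into the former. Both spaces are finite dimensional, so the first claim follows.

The operators $(\nabla^\pm)^*\nabla^\pm$ are non-negative. If $E<0$, Proposition \ref{spec} therefore gives $W^\pm(\Lambda,N)=0$. If $E=0$, it shows that the elements of $W^\pm(\Lambda,N)$ are $\nabla^\pm$-parallel. In this case $\dv{}^*\dv=0$ on $W(\Lambda,N)$, whence $\dv=0$ there.
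\end{proof}

A pair $(g',b')$ close to $(g,b)$ is determined by the bundle map $F\colon V_+\to V_-$ whose graph is $V'_+$. We use the 2-tensor
\[
\Phi(Z,W)=2\langle F(W^+),Z^-\rangle
\]
as a coordinate. It is a pointwise smooth function of $(g',b')$, and its differential at $(g,b)$ is $\dot g-\dot b$. Let
\[
W_0=\mathrm{span}_\R\{Y_j\otimes X_i\}
\]
be the real part of $W(0,0)$.

\begin{lemma}\label{DeTurck}
There is a system
\begin{equation}\label{fixed}
\partial_t\Phi=-\cL\Phi+Q(\Phi),\qquad Q(\Phi)=Q_2(\Phi)\nabla^2\Phi+Q_1(\Phi,\nabla\Phi),
\end{equation}
defined for small $\Phi$, with the following properties. The maps $Q_1$ and $Q_2$ are smooth, $Q_2(0)=0$, and $Q_1$ vanishes to second order at $(0,0)$. Every solution gives a solution $(g,H)$ of the gRF modulo diffeomorphisms. Finally, $Q$ vanishes on a neighbourhood of $0$ in $W_0$.
\end{lemma}
\begin{proof}
Define $f'$ by $e^{-f'}dV_{g'}=e^{-f}dV_g$, and let $(\xi,\eta)=\dv\Phi$, computed at the soliton $(g,b,f)$. Consider
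\begin{equation}\label{fixed2}
\partial_t(g'-b')=-2\big(\Rc'^++\nabla'^+df'\big)+\nabla'^+\xi+(\nabla'^-\eta)^{\mathsf T},
\end{equation}
where primed objects refer to $(g',b')$. The gRF reads $\partial_t(g'-b')=-2\Rc'^+$. By \eqref{gauge}, the remaining terms in \eqref{fixed2} only add a Lie derivative to the equations for $(g',H')$. They are removed by integrating a time-dependent vector field.

The right-hand side of \eqref{fixed2} is quasilinear of second order in $\Phi$ and vanishes at $\Phi=0$. The variation of $f'$ is $\frac12\operatorname{tr}\gamma=\dot f+\frac12\phi_\gamma$. By \eqref{second}, the linearization of $-2(\Rc'^++\nabla'^+df')$ is then
\[
2\mathcal N\gamma-\nabla^+d\phi_\gamma=-\cL\gamma+\dv{}^*\dv\gamma .
\]
The last two terms of \eqref{fixed2} have linearization $-\dv{}^*\dv\gamma$. Thus \eqref{fixed2} has the form \eqref{fixed}.

If $\Phi\in W_0$ is small, then $F$ is a constant map $\fa_+\to\fa_-$, extended by zero on $\fm\oplus0$. So $(g',b',f')$ is the soliton associated with the graph of this map. Moreover, $\dv\Phi=0$ by Lemma \ref{divfree}. Hence $\Phi$ is a fixed point, and since $\cL\Phi=0$ we get $Q(\Phi)=0$.
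\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The spectrum is given by Proposition \ref{spec}. The operator $\mathcal N$ vanishes on the image of $\dv{}^*$ and equals $-\frac12\cL$ on the kernel of $\dv$. By Lemma \ref{divfree}, its positive eigenspaces are exactly the negative eigenspaces of $\cL$. This proves the assertion on the index.

\smallskip
We prove (i) by the usual argument for integrable kernels (cf.~\cite{Ses,Lee3}). By assumption, $\ker\cL=W_0$, and $\cL$ is positive on $W_0^\perp$. Write $\Phi=\Phi_0+\Phi_\perp$ accordingly, and fix an integer $s>\frac12\dim M+2$. On $W_0^\perp$, the norm $\|\Psi\|_s=(\cL^s\Psi,\Psi)_f^{1/2}$ is equivalent to the $H^s$ norm.

Since $Q(\Phi_0)=0$, we can write
\begin{align*}
Q(\Phi)={}&Q_2(\Phi)\nabla^2\Phi_\perp+\big(Q_2(\Phi)-Q_2(\Phi_0)\big)\nabla^2\Phi_0\\
&+Q_1(\Phi,\nabla\Phi)-Q_1(\Phi_0,\nabla\Phi_0).
\end{align*}
The space $H^{s-1}$ is an algebra and $W_0$ is finite dimensional. Hence, as long as $\|\Phi\|_{H^s}\leq\varepsilon$ with $\varepsilon$ small,
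\[
\|Q(\Phi)\|_{H^{s-1}}\leq C\varepsilon\|\Phi_\perp\|_{s+1},\qquad\|Q(\Phi)\|_{L^2}\leq C\varepsilon\|\Phi_\perp\|_s .
\]
For such $\Phi$, the system \eqref{fixed} is strictly parabolic, and its solutions satisfy
\[
\tfrac12\tfrac d{dt}\|\Phi_\perp\|_s^2\leq-(1-C\varepsilon)\|\Phi_\perp\|_{s+1}^2\leq-c\|\Phi_\perp\|_s^2,\qquad|\partial_t\Phi_0|\leq C\|\Phi_\perp\|_s,
\]
for some $c>0$. Integrating gives $\|\Phi(t)\|_{H^s}\leq C\|\Phi(0)\|_{H^s}$, with $C$ independent of $t$.

Consequently, if $\Phi(0)$ is small enough, the solution never reaches the level $\varepsilon$. It then exists for all times and converges exponentially in $H^s$ to an element of $W_0$. The convergence is smooth by parabolic regularity. The limit is a soliton of the family, so it has the same value of $\lambda$. Since $s$ is arbitrary, (i) follows from Lemma \ref{DeTurck}.

\smallskip
For (ii), assume first that $E<0$ for some occurring pair. Then the index is positive, and the soliton is not a local maximum of $\lambda$.

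Assume now that $E=0$ and $|N|_+|N|_-\neq0$. Choose unit vectors $x\in\fa_+$ and $y\in\fa_-$ with $N(x)N(y)<0$. Deform $\fa_+$ by replacing $x$ with $x\cosh t+y\sinh t$ and keeping $\fa_+\cap x^\perp$ fixed. The derivative of $E(\Lambda,N)$ at $t=0$ is $2N(x)N(y)<0$. So the soliton is a limit of solitons of positive index, all of which have the same value of $\lambda$. Again, it is not a local maximum.

In both cases, there are initial data arbitrarily close to the soliton with a larger value of $\lambda$. By monotonicity, the corresponding flows cannot converge to a soliton at the original level.
\end{proof}

\begin{rem}
The theorem leaves undecided the case in which $\cL\geq0$, its kernel is larger than $W_0$, and each additional zero eigenvalue has a charge vanishing on $\fa_+$ or on $\fa_-$. This includes the Bismut-flat structure on $K$. It does not arise in Theorems \ref{main2} and \ref{main3}.
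\end{rem}

\section{Proof of Theorems \ref{main2} and \ref{main3}}\label{SecAppl}
Both results concern one-parameter families of the following form. Let $G=K$. For unit vectors $x,y\in\ft$, set
\[
\fa_+(t)=\R\,(x\cosh t,\,y\sinh t)\oplus(x^\perp\oplus0),
\]
where $x^\perp$ is taken in $\ft$. Put $c_\Lambda=|\Lambda|^2+2(\Lambda,\delta)$ and $s_\pm=\frac12(\mu(x)\pm\nu(y))$. Then \eqref{E} becomes
\begin{equation}\label{boost}
\begin{split}
E&=c_\Lambda+\big(\mu(x)\cosh t+\nu(y)\sinh t\big)^2-\mu(x)^2\\
&=c_\Lambda+(e^{2t}-1)s_+^2+(e^{-2t}-1)s_-^2 .
\end{split}
\end{equation}
An orthonormal frame for $g$ is obtained from a left-invariant one for $g_0$ by replacing $x^L$ with $X=x^L\cosh t+y^R\sinh t$. Thus, up to a constant factor,
\begin{equation}\label{potential}
e^{-f}=\cosh t+g_0(x^L,y^R)\sinh t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
Identify $\mathrm{SU}(2)$ with the unit sphere $S^3$ by taking the first column of a matrix, and orient it so that $H_0=2\,dV_{g_0}$. Write $\partial_i=\partial/\partial\theta_i$. For $x=-y=\mathrm{diag}(\ii,-\ii)$, we have $x^L=\partial_1+\partial_2$ and $y^R=\partial_1-\partial_2$. With $\kappa=e^{-t}$, it follows that $X=\kappa^{-1}\partial_1+\kappa\partial_2$ and
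\[
g^{-1}=g_0^{-1}+(\kappa^{-2}-1)\partial_1^2+(\kappa^2-1)\partial_2^2 .
\]
So $g=g_\kappa$, and $e^{-f}$ is proportional to $u$. The second equation in \eqref{soliton} makes $H$ a constant multiple of $u^{-1}dV_g=u^{-2}dV_{g_0}$. Since $\int H=\int H_0$ and $u^{-2}$ has mean one on the round sphere, $H=H_\kappa$.

Let $N_1,N_2\in\Z$ be the values of $N$ on $\partial_1,\partial_2$. They coincide with $s_+,s_-$. The highest weights are the integers $\ell\geq0$, with $c_\ell=\ell(\ell+2)$. By \eqref{boost},
\begin{equation}\label{E3}
E=\ell(\ell+2)+(\kappa^{-2}-1)N_1^2+(\kappa^2-1)N_2^2 .
\end{equation}
The weights of $U_\ell\otimes\fg_\C$ are congruent to $\ell$ modulo $2$ and have absolute value at most $\ell+2$. The extreme ones are simple. Thus, for an occurring pair,
\[
n\coloneqq|N_1|+|N_2|=\max\{|\mu(x)|,|\nu(y)|\}
\]
satisfies either $n\leq\ell$ or $n=\ell+2$.

If $n\leq\ell$, then $E\geq\ell(\ell+2)-n^2\geq2\ell$, which is positive unless $(\ell,N)=(0,0)$. If $n=\ell+2$, then
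\[
E=\big(\kappa^{-1}|N_1|+\kappa|N_2|\big)^2-2n .
\]
Suppose that $\kappa>1$. When $N_1N_2\neq0$, the square is at least $4|N_1N_2|\geq2n$. Equality in both steps would force $|N_1|=|N_2|=1$ and $\kappa=1$, so $E>0$. When $N_1=0$, we have $E=n(\kappa^2n-2)>0$. Apart from $(0,0)$, the only pairs that can have $E\leq0$ are therefore
\begin{equation}\label{modes}
\ell=n-2,\quad(N_1,N_2)=(\pm n,0),\quad E=n(\kappa^{-2}n-2),\qquad n\geq2 .
\end{equation}
Each has multiplicity one. Since $|\mu|=|\nu|$ for these charges, \eqref{split} gives $|N|_+=|N|_-$, and this number is not zero. For $\kappa<1$, the same holds with $N_1,N_2$ interchanged and $\kappa$ replaced by $\kappa^{-1}$.

As $q$ is prime to $p$, these charges are trivial on the deck group of $L(p,q)$ exactly when $p$ divides $n$. Theorem \ref{main1} now gives the formula for the index. It also shows that the soliton is stable if and only if no multiple of $p$ lies in $[2,2\kappa_*^2]$. Since $\kappa_*>1$, this means $2\kappa_*^2<p$, and (i) is proved.

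\smallskip
For (ii), take $G=\mathrm{SU}(2)\times\R$ and add $(\partial_\tau,0)$ to $\fa_+$. The resulting soliton is the product one. The group $\Gamma$ is generated by
\[
(z_1,z_2,\tau)\mapsto(e^{\ii\arg\alpha}z_1,e^{\ii\arg\beta}z_2,\tau+L),\qquad L^2=\log|\alpha|\log|\beta| .
\]
The charges are the triples $(N_1,N_2,\omega)$ with $N_1\arg\alpha+N_2\arg\beta+\omega L\in2\pi\Z$, and the eigenvalue is \eqref{E3} plus $\omega^2$.

The description of the weights of $U_\ell\otimes\fg_\C$ is unchanged. So only the pairs lying over \eqref{modes} need to be examined, and they still satisfy $|N|_+=|N|_-\neq0$. For fixed $n$, the least value of $|\omega|L$ is $|\operatorname{Im}\mathrm{Log}(\alpha^n)|$. Since $L/\kappa=\log|\alpha|$, the corresponding eigenvalue satisfies
\[
L^2E=|\mathrm{Log}(\alpha^n)|^2-2n\log|\alpha|\log|\beta| .
\]
The claim follows from Theorem \ref{main1}.
\end{proof}

\begin{rem}\label{remStreets}
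On $S^3\times\R$, let $J_+$ be the complex structure with holomorphic coordinates $(e^{\tau/\kappa}z_1,e^{\kappa\tau}z_2)$. It maps $\partial_\tau$ to $X$, and $\partial_\rho$ to $-\tan\rho\,\partial_1+\cot\rho\,\partial_2$. These four fields are orthonormal, and the first two are $\nabla^+$-parallel. Hence $J_+$ is orthogonal and $\nabla^+J_+=0$. Conjugating the second coordinate gives a commuting complex structure $J_-$ with $\nabla^-J_-=0$. The soliton on $M_{\alpha,\beta}$ is thus generalized K\"ahler of odd type, and the classification in \cite{SU} identifies it with the one constructed in \cite{St}.

Both alternatives in Theorem \ref{main2}(ii) occur. The soliton is unstable whenever $\alpha$ is real. It is stable if $\alpha$ is purely imaginary and $|\beta|$ is close enough to $|\alpha|$.
\end{rem}

\begin{rem}
If $p\geq3$ and $2\kappa_*^2=p$, the second variation of $\lambda$ on $L(p,q)$ is non-positive, and yet the soliton is not dynamically stable. Linear stability alone is therefore not sufficient for dynamical stability. The equivalence of the two notions, stated in the arXiv version of \cite{Lee1}, needs an additional hypothesis, and we have not used it.
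\end{rem}

\begin{proof}[Proof of Theorem \ref{main3}]
Since the rank is at least two, the unit sphere of $\ft$ is connected and has positive dimension. So almost every pair $(x,y)$ of unit vectors has the following properties:
\begin{enumerate}[(a)]
\item $y$ is not in the Weyl orbit of $x$, and $g_0(x,y)\neq0$;
\item $\mu(x)+\nu(y)\neq0$ for every pair of integral weights $(\mu,\nu)\neq(0,0)$.
\end{enumerate}
Fix such a pair and consider the solitons defined by $\fa_+(t)$, $t\geq0$. The function $g_0(x^L,y^R)$ has mean zero on $K$ and does not vanish at the identity. By \eqref{potential}, $f$ is non-constant for $t>0$.

Choose roots $\mu,\nu$ with $\mu(x)\nu(y)<0$. The pair $(0,(\mu,\nu))$ occurs, and \eqref{boost} gives $E=2t\mu(x)\nu(y)+O(t^2)$. The soliton is thus unstable for small $t>0$.

For $z\in\ft$, let $z^+$ denote its dominant Weyl conjugate. Every weight $\mu$ of $U_\Lambda\otimes\fg_\C$ satisfies $\mu(z)\leq\Lambda(z^+)+C|z|$, where $C$ is the length of a longest root. If $(\Lambda,N)$ occurs, then both $\mu$ and $-\nu$ are weights of this representation. Applying the inequality to $\pm x$ and $\pm y$, we obtain
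\[
|s_-|\leq\vartheta|\Lambda|+C,\qquad\vartheta=\tfrac12\max\big\{|x^++y^+|,\ |(-x)^++(-y)^+|\big\}.
\]
By (a), $\vartheta<1$. Since $c_\Lambda\geq|\Lambda|^2$, we have $c_\Lambda>s_-^2$ for all but finitely many occurring pairs. Formula \eqref{boost} yields
\[
E\geq c_\Lambda-s_-^2+(e^{2t}-1)s_+^2\qquad(t\geq0).
\]
So $E>0$ for all $t\geq0$ outside this finite set.

For each of the remaining pairs with $N\neq0$, property (b) gives $s_+\neq0$, and so $E\to+\infty$ as $t\to\infty$. If $N=0$ and $\Lambda\neq0$, then $E=c_\Lambda>0$. Hence Theorem \ref{main1}(i) applies for all large $t$.
\end{proof}

\end{document}
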